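\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\bA}{\mathbb{A}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Taut}{Taut}\DeclareMathOperator{\End}{End}
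\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sp}{Sp}

\title[Integral decompositions and critical loci]{Integral decompositions of moduli spaces of rank 2 bundles and critical loci of graph potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen two decomposition theorems of Belmans, Galkin and Mukhopadhyay for the moduli space of stable rank 2 bundles with fixed odd determinant on a curve. We find all critical values, and the dimensions of the critical loci, of the graph potential of every colored trivalent graph. This proves their conjecture on critical values.

We also lift their identity in the Grothendieck ring of varieties in two ways, with no error term: to a piecewise isomorphism of varieties, and to an isomorphism of Chow motives with integer coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
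Let $C$ be a smooth projective curve of genus $g\geq2$ over an algebraically closed field of characteristic zero, and write $S_i=\Sym^iC$. Let $N$ be the moduli space of stable rank 2 bundles on $C$ with fixed determinant $\cL$ of odd degree. Narasimhan and Belmans--Galkin--Mukhopadhyay \cite{BGM} conjectured that the derived category of $N$ decomposes into one copy of that of $S_{g-1}$ and two copies of that of $S_i$ for each $i\leq g-2$. After the work of Tevelev--Torres \cite{TT} and Xu--Yau \cite{XY}, the proof was completed by Tevelev \cite{Te}.

The two theorems of \cite{BGM} find the same pattern in the candidate mirrors of $N$ and in the Grothendieck ring of varieties. We strengthen both.
\begin{itemize}
\item Theorem~\ref{thm:crit} gives the \emph{critical value} decomposition for every graph potential.
\item Theorem~\ref{thm:cut} decomposes the variety $N$ itself by \emph{cut-and-paste}.
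\item Theorem~\ref{thm:motive} decomposes the \emph{integral Chow motive} of $N$.
\end{itemize}

\para{Critical value decompositions}
A connected trivalent graph $\gamma$ with first Betti number $g$ and a coloring $c$ of its vertices define a Laurent polynomial $W$ in $3g-3$ variables \cite{BGM2}. The case relevant to $N$ is that of an \emph{odd} coloring, meaning that the number of colored vertices is odd.

In \cite[Theorem~B]{BGM} the critical values and the dimensions of the critical loci are computed for the necklace graph. For graphs with a perfect matching, \cite[\S3.3]{BGM} shows that the same values occur, and conjectures that there are no others. The coordinate changes between different graphs are only birational, so they do not settle this.

\begin{alphatheorem}\label{thm:crit}
Let $\gamma$ be any connected trivalent graph of genus $g\geq2$, possibly with loops and multiple edges.
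\begin{enumerate}
\item For an odd coloring the critical values of $W$ are exactly
\[\pm8(g-1-k)\,\ii^{\,k},\qquad k=0,\ldots,g-1,\]
and the critical locus over such a value has dimension $k$.
\item For an even coloring the critical values are exactly $8(g-1-k)u$, where $u^4=1$ and $0\leq k\leq g-1$ is even. The critical locus over such a value has dimension $k$, with one exception: if $g$ is odd and $\gamma$ has no bridge, the critical locus over $0$ has dimension $g+1$.
\end{enumerate}
\end{alphatheorem}

The proof lists all critical points. By (1), any Landau--Ginzburg model covered by these tori has as its critical values precisely Mu\~noz's eigenvalues of quantum multiplication by $c_1(N)$, as recalled in \cite[\S3.1]{BGM}.

\para{Cut-and-paste decompositions}
Put
\[I=\{(i,i)\mid 0\leq i\leq g-1\}\cup\{(i,3g-3-2i)\mid 0\leq i\leq g-2\}.\]
By \cite[Theorem~C]{BGM}, the classes $[N]$ and $\sum_{(i,j)\in I}[S_i]\mathbb{L}^j$ in the Grothendieck ring differ by a class killed by $1+\mathbb{L}$. They agree in the dimensional completion \cite{GL}. Write $X\approx Y$ if $X$ and $Y$ have finite partitions into locally closed subvarieties which are isomorphic in pairs.

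\begin{alphatheorem}\label{thm:cut}
We have $N\approx\coprod_{(i,j)\in I}S_i\times\bA^j$.
\end{alphatheorem}

In particular the error term vanishes. The theorem says more, since varieties with the same class need not be piecewise isomorphic \cite{Bo}.

\para{The integral Chow motive}
The analogous decomposition was proved by Lee in semisimple categories of motives \cite{Lee}, and by Fu--Hoskins--Pepin Lehalleur for rational Chow motives \cite[Theorem~1.3]{FHP}. With integer coefficients, Mayanskiy gave generators and relations for the Chow groups \cite{Ma}, and the question of integral results is raised in the introduction of \cite{Ji}.

\begin{alphatheorem}\label{thm:motive}
There is an isomorphism of Chow motives with coefficients in $\bZ$
\[\fh(N)\cong\fh(S_{g-1})(g-1)\oplus\bigoplus_{i=0}^{g-2}\bigl(\fh(S_i)(i)\oplus\fh(S_i)(3g-3-2i)\bigr).\]
In particular $\CH^r(N)\cong\bigoplus_{(i,j)\in I}\CH^{r-j}(S_i)$ for all $r$, torsion included.
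\end{alphatheorem}

Wall-crossing gives this isomorphism after adding the same motive to both sides. The difficulty is to remove it: integral motives do not satisfy cancellation, already for elliptic curves \cite{Sh}. We show that all correspondences involved are tautological, and that integral tautological classes on a product of symmetric powers form a finitely generated group. Cancellation then becomes a question about rings which are finite over $\bZ$. The resulting isomorphism is not explicit.

\section{Critical value decompositions}
In this section we work over $\bC$.

\subsection{A conserved quantity}
Each edge of $\gamma$ carries a variable. For a half-edge $h$, let $x_h$ be the variable of its edge, and let $h'$ be the opposite half-edge. The coloring is a function $c$ with values in $\{0,1\}$. The potential of an uncolored vertex with half-edges $1,2,3$ is
\[W_v=x_1x_2x_3+\frac{x_1}{x_2x_3}+\frac{x_2}{x_1x_3}+\frac{x_3}{x_1x_2}.\]
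For a colored vertex one replaces $x_1$ by $x_1^{-1}$. The graph potential is $W=\sum_vW_v$.

Put $p_h=x_h\,\partial W_v/\partial x_h$, treating the three variables at $v$ as independent. The critical point equations are $p_h+p_{h'}=0$.

Let $v$ be uncolored, and let $e_1,e_2,e_3$ be the elementary symmetric functions of its variables. From $W_v=e_3+(e_1^2-2e_2)/e_3$ and $x_h^2=e_1x_h-e_2+e_3/x_h$ we get
\begin{equation}\label{eq:line}
p_h-\frac2{x_h}=A+Bx_h,\qquad A=\frac{e_3^2-e_1^2}{e_3},\quad B=\frac{2e_1}{e_3}.
\end{equation}
Let $m_0,\ldots,m_3$ be the monomials of $W_v$ in the order written. Then $p_1=m_0+m_1-m_2-m_3$, $m_0m_1=x_1^2$ and $m_2m_3=x_1^{-2}$. By symmetry,
\[H_v:=p_h^2-4(x_h^2+x_h^{-2})=\sum_am_a^2-2\sum_{a<b}m_am_b\]
is independent of $h$. The four terms $e_3m_a$ are the squares of $e_3,x_1,x_2,x_3$, and expanding gives
\begin{equation}\label{eq:factor}
e_3^2(H_v+8)=\prod_{\sigma_1\sigma_2\sigma_3=-1}(e_3-\sigma_1x_1-\sigma_2x_2-\sigma_3x_3),\qquad\sigma_h=\pm1.
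\end{equation}
Coloring $v$ replaces $(x_1,p_1)$ by $(x_1^{-1},-p_1)$, so $H_v$ is still independent of $h$. As $\gamma$ is connected, \emph{all $H_v$ have a common value $H$ at a critical point}. We call it the \emph{level}.

We will use the following standard fact about flows, which is proved by choosing a spanning tree.

\begin{lemma}\label{lem:flow}
Consider a connected graph and an abelian group $G$. The system $y_h+y_{h'}=\alpha_e$ for all edges $e=\{h,h'\}$, and $\sum_{h\in v}y_h=\beta_v$ for all vertices $v$, is solvable in $G$ if and only if $\sum\alpha_e=\sum\beta_v$. Its solutions then form a coset of the first homology of the graph with coefficients in $G$. On this coset $y_h$ is constant if $h$ lies on a bridge, and is surjective otherwise.
\end{lemma}

\subsection{The smooth levels}
Kontsevich and Odesskii view $\exp W_v$ as a multiplication kernel \cite[Example~2.2.2]{KO}, and relate such kernels to integrable systems in \cite[\S3]{KO}. The addition law below is in that spirit.

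\begin{proposition}\label{prop:smooth}
Let $H\neq\pm8$. Critical points of level $H$ exist if and only if $c$ is even, $g$ is odd and $\gamma$ has no bridge. They then form an irreducible variety of dimension $g$, on which $W=0$.
\end{proposition}

\begin{proof}
The curve $p^2=H+4(x^2+x^{-2})$ has genus one. In the coordinate $q=p-2/x$ it is an open subset of the smooth plane cubic
\[E_H\colon\quad xq^2+4q-Hx-4x^3=0.\]
Take the flex $(0,0)$ as origin, so that negation is $(x,p)\mapsto(-x,-p)$. The open subset is the complement of the $2$-torsion.

The involutions $(x,p)\mapsto(-x,p)$ and $(x,p)\mapsto(x^{-1},-p)$ preserve the regular form $dx/(xp)$. Hence they are translations by distinct nonzero $2$-torsion points $\tau_1$ and $\tau_2$.

At an uncolored vertex with $H_v=H$, the points $P_h=(x_h,p_h)$ lie on the line \eqref{eq:line}. The identity
\[X(A+BX)^2+4(A+BX)-H_vX-4X^3=(B^2-4)\prod_h(X-x_h)\]
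holds for distinct $x_h$, and so always. Since $E_H$ contains no line, $P_1+P_2+P_3=0$. Conversely, three points outside the $2$-torsion with sum zero are cut out by a line $q=A'+B'x$ with $B'^2\neq4$. The same identity holds for $A',B',H$, and its coefficients of $X^2$ and $X^0$ give $(A',B')=(A,B)$.

Thus the critical points of level $H$ are the solutions of
\[P_h+P_{h'}=\tau_1,\qquad\sum_{h\in v}P_h=c(v)\tau_2\]
in which no $P_h$ is $2$-torsion. By Lemma~\ref{lem:flow} the system is solvable if and only if $(3g-3)\tau_1=\sum_vc(v)\tau_2$, that is, $g$ is odd and $c$ is even. It then has a $2$-torsion solution, so a bridge rules out all critical points. Without bridges they form a dense open subset of a translate of $E_H^g$. The function $W$ is constant on this set. Negating all variables preserves the set and negates $W$, so the constant is $0$.
\end{proof}

\subsection{The degenerate levels}
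Multiplying all variables by $\ii$ negates each $H_v$ and turns $W$ into $-\ii\sum_v(-1)^{c(v)}W_v$. It therefore suffices to study level $-8$ for
\[W^b=\sum_vb_vW_v,\qquad\text{where } b_v=1\text{ for all }v,\text{ or }b_v=(-1)^{c(v)}\text{ for all }v.\]
Put $\beta=\prod_vb_v$, and from now on let $p_h$ be the logarithmic derivative of $b_vW_v$.

\begin{lemma}\label{lem:vertex}
We have $H_v=-8$ if and only if there are signs $\sigma_h$ with
\begin{equation}\label{eq:vertex}
\prod_{h\in v}\sigma_h=-b_v,\qquad\prod_{h\in v}(1+\sigma_hx_h)=(-1)^{c(v)}\prod_{h\in v}(1-\sigma_hx_h).
\end{equation}
In that case $p_h=2\sigma_h(x_h-x_h^{-1})$ and $b_vW_v=2\sum_h\sigma_h(x_h+x_h^{-1})$.
\end{lemma}

\begin{proof}
Inverting $x_1$ and negating all $\sigma_h$ reduce this to $c(v)=0$ and $b_v=1$. Then \eqref{eq:vertex} says that a factor of \eqref{eq:factor} vanishes. In the variables $\sigma_hx_h$ the potential changes sign and $e_1+e_3=0$. So $A=0$ and $B=-2$ in \eqref{eq:line}, and both formulas follow.
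\end{proof}

\begin{proposition}\label{prop:degenerate}
Suppose that $c$ is odd, or $g$ is even, or $\gamma$ has a bridge. The critical values of $W^b$ at level $-8$ are exactly $\pm8(g-1-k)$ with $0\leq k\leq g-1$ and $(-1)^k=\beta$. The critical points of level $-8$ over such a value form a set of dimension $k$. In the remaining case the only additional critical points form a set of dimension $g$ over the value $0$.
\end{proposition}

\begin{proof}
\emph{Step 1: strata.} Given a critical point of level $-8$, let $\Gamma\subseteq\gamma$ consist of the edges with $x_h^2=1$. Let $n_r$ be the number of vertices with exactly $r$ half-edges in $\Gamma$. There are four cases.
\begin{itemize}
\item If $r=0$, then \eqref{eq:vertex} reads $\prod t_h=(-1)^{c(v)}$, where $t_h=(1+\sigma_hx_h)/(1-\sigma_hx_h)$.
\item The case $r=1$ is impossible, as exactly one side of the second equation in \eqref{eq:vertex} would vanish.
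\item If $r=2$, say $x_1^2=x_2^2=1$, then $H_v=-8$ for every $x_3$. Here $p_1=p_2=0$, $\sigma_3=b_vx_1x_2$ and $b_vW_v=2\sigma_3(x_3+x_3^{-1})$.
\item If $r=3$, then all $p_h$ vanish and $b_vW_v=4\eta_v$, where $\eta_v=b_vx_1x_2x_3=\pm1$.
\end{itemize}
Outside $\Gamma$ the sign $\sigma_h$ is determined by $p_h$, and $p_h+p_{h'}=0$ means $\sigma_{h'}=-\sigma_h$. The contributions of these edges to $W^b$ therefore cancel. Put
\[\delta=\tfrac12(n_0+n_2)=g-1-\tfrac12n_3,\qquad m=\#\{v\mid\eta_v=-1\}.\]
Then
\begin{equation}\label{eq:value}
W^b=4\sum\eta_v=8(g-1-\delta-m),\qquad0\leq m\leq2(g-1-\delta).
\end{equation}

\emph{Step 2: signs.} Fix a subgraph $\Gamma$ with $n_1=0$, and fix the $\eta_v$. Put $s_h=x_h$ on $\Gamma$ and $s_h=\sigma_h$ elsewhere. The product $s_hs_{h'}$ must be $1$ on $\Gamma$ and $-1$ on the other $n_0+\delta$ edges. The product of the $s_h$ at $v$ must be $-b_v$, $b_v$ or $b_v\eta_v$ for $r=0,2,3$ respectively. By Lemma~\ref{lem:flow} such signs exist if and only if
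\begin{equation}\label{eq:parity}
(-1)^{\delta+m}=\beta.
\end{equation}

\emph{Step 3: dimensions.} Fix the signs too. The remaining unknowns are $t_h\in\bC^\times\setminus\{\pm1\}$ for $h$ outside $\Gamma$. They satisfy $t_ht_{h'}=1$, and $\prod t_h=(-1)^{c(v)}$ at the vertices with $r=0$.

Suppose $\Gamma\neq\emptyset$. Collapse $\Gamma$ to one vertex, at which no equation is imposed. The graph $\gamma/\Gamma$ has first Betti number $\delta$. By Lemma~\ref{lem:flow} the solutions in $\bC^\times$ form a translate of a torus of dimension $\delta$, which contains a solution with all $t_h=\pm1$. So the stratum has dimension $\delta$ if $\gamma/\Gamma$ has no bridge, and is empty otherwise.

If $\Gamma=\emptyset$, Lemma~\ref{lem:flow} forces $c$ to be even and $\gamma$ to have no bridge. Then $\beta=1$, and \eqref{eq:parity} forces $g$ to be odd. These are the additional points in the statement.

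Put $k=\min(\delta+m,\,2g-2-\delta-m)$. By \eqref{eq:value} and \eqref{eq:parity}, the critical value is $\pm8(g-1-k)$, with $(-1)^k=\beta$ and $\delta\leq k$. Both values are attained with $\delta=k$ by taking $m=0$ or $m=n_3$, provided a suitable $\Gamma$ exists.

\emph{Step 4: existence of $\Gamma$.} Let $\Gamma_0$ be the union of a maximal family of disjoint cycles. It has $\delta=g-1$. Each side of a bridge of $\gamma$ contains a cycle, and hence a cycle of $\Gamma_0$. So $\gamma/\Gamma$ has no bridge whenever $\Gamma\supseteq\Gamma_0$.

Suppose $\Gamma_0\subseteq\Gamma\neq\gamma$ and $n_1=0$. Leave $\Gamma$ along a new edge and walk without backtracking. No cycle is disjoint from $\Gamma$, so the walk returns to $\Gamma$ without repeating a vertex. Adding this path keeps $n_1=0$ and lowers $\delta$ by one. Hence every $\delta\in\{0,\ldots,g-1\}$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
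Level $-8$ has $\beta=1$, and contributes $\pm8(g-1-k)$ for even $k$. Level $8$ contributes $\pm8(g-1-k)\ii$, where $k$ has the parity of the coloring. The dimensions are given by Proposition~\ref{prop:degenerate}. By Proposition~\ref{prop:smooth} the other levels contribute only in the exceptional case of (2), where together they give a set of dimension $g+1$ over $0$.
\end{proof}

\section{Decomposition by cut-and-paste}
Fix a point $o\in C$. After twisting by a line bundle we may assume $\cL=\cO((2g-1)o)$. We write $\pi$ for any projection $C\times Y\to Y$, and $\cD$ for the universal divisor on $C\times S_i$. Projective bundles parametrize lines.

\subsection{Stable pairs}
Let $\Lambda$ have odd degree $d>0$, and let $0\leq i\leq(d-1)/2$. Consider pairs $(F,\varphi)$, where $F$ has rank 2 and determinant $\Lambda$, and $\varphi$ is a nonzero section. We require that a line subbundle of $F$ has degree at most $i$ if it contains $\varphi$, and at most $d-i-1$ otherwise. On $S_i$ consider the bundles
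\[\cW_i^-=\pi_*(\Lambda(-\cD)|_\cD),\qquad\cW_i^+=R^1\pi_*(\Lambda^{-1}(2\cD)),\]
of ranks $i$ and $d+g-1-2i$. Put $P_i^\pm=\bP(\cW_i^\pm)$, with hyperplane classes $\xi_\pm$.

\begin{theorem}[{Thaddeus \cite[\S\S1--3]{Th}}]\label{thm:thaddeus}
These pairs have a fine moduli space $M_i$, which is smooth, projective and irreducible of dimension $d+g-2$. Let $(\cF_i,\varphi)$ be the universal pair.
\begin{enumerate}
\item There is an embedding $P_i^+\subseteq M_i$, with equality for $i=0$. On $C\times P_i^+$ we have the universal non-split extension
\[0\to\cO(\cD)\to\cF_i\to\Lambda(-\cD)\otimes\cO(-\xi_+)\to0,\]
and $\varphi$ is the canonical section of $\cO(\cD)$.
\item For $i\geq1$ there is an embedding $P_i^-\subset M_{i-1}$. Its points over $D\in S_i$ are extensions $0\to\Lambda(-D)\to F\to\cO(D)\to0$ with $\varphi$ lifting the canonical section.
\item The open sets $M_i\setminus P_i^+$ and $M_{i-1}\setminus P_i^-$ parametrize the same pairs. The normal bundle of $P_i^\pm$ is $\cW_i^\mp(-1)$. The two blowups are the same variety $\widetilde M_i$, with exceptional divisor $E=P_i^+\times_{S_i}P_i^-$.
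\end{enumerate}
\end{theorem}

For $i=(d-1)/2$ the condition on a pair is that $F$ is stable. Let $M^+$ be this last space for $\Lambda=\cL$, and let $M^-$ be the last space for $\Lambda=\omega_C^2\otimes\cL^{-1}$. The degrees are $2g-1$ and $2g-3$, and the dimensions are $3g-3$ and $3g-5$.

Both spaces map to $N$. By Serre duality the fibers over $F$ are $\bP(H^0(F))$ and $\bP(H^1(F)^\vee)$. This pair of spaces was studied by Koseki--Toda \cite{KT} for derived categories, and Jiang \cite{Ji} suggested using it for Chow groups.

Put
\[I^\pm=\{(i,j)\mid0\leq i\leq j\leq\dim M^\pm-2i\},\qquad J=I^-+(0,1).\]
Then $J=\{(i,j)\mid 0\leq i<j<3g-3-2i\}$, so $I^+=I\sqcup J$.

\subsection{Proof of the decomposition}
\begin{lemma}\label{lem:cancel-var}
Suppose $X\sqcup Z\approx Y\sqcup Z$, where $Y$ contains $\bA^n$ and $\dim Z<n$. Then $X\approx Y$.
\end{lemma}

\begin{proof}
Let $Z_1\subset Y\sqcup Z$ be the image of $Z$. We claim that there is a constructible set $Z_2\subset\bA^n\setminus Z_1$ with $Z_2\approx Z$.

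An irreducible component of $Z$ is birational to a hypersurface, so a dense open subset of it embeds in $\bA^n$. After a general translation and shrinking, this subset avoids any given proper closed subset of $\bA^n$. Noetherian induction on $Z$ proves the claim.

Since $Z_1$ and $Z_2$ are disjoint and piecewise isomorphic, we can exchange them:
\[X\approx(Y\sqcup Z)\setminus Z_1\approx(Y\sqcup Z)\setminus Z_2=(Y\setminus Z_2)\sqcup Z\approx Y.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
At all walls leading to $M^\pm$ the rank of $\cW_i^+$ is at least $i$. So Theorem~\ref{thm:thaddeus} gives
\[M_i\approx M_{i-1}\sqcup\coprod_{j=i}^{d+g-2-2i}S_i\times\bA^j,\qquad\text{hence}\qquad M^\pm\approx\coprod_{(i,j)\in I^\pm}S_i\times\bA^j.\]
Every $F\in N$ has $\chi(F)=1$. Over the locus where $h^1(F)=r$, the spaces $M^+$ and $M^-$ are Zariski locally trivial bundles with fibers $\bP^r$ and $\bP^{r-1}$. Since $\bP^r\approx\mathrm{pt}\sqcup(\bA^1\times\bP^{r-1})$, we get $M^+\approx N\sqcup(\bA^1\times M^-)$.

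Put $Y=\coprod_IS_i\times\bA^j$ and $Z=\coprod_JS_i\times\bA^j$. We have shown $N\sqcup Z\approx Y\sqcup Z$. As $Y\supset\bA^{3g-3}$ and $\dim Z=3g-4$, Lemma~\ref{lem:cancel-var} applies.
\end{proof}

\section{Decomposition of the integral Chow motive}
Chow groups and motives have coefficients in $\bZ$. A morphism $\fh(X)(a)\to\fh(Y)(b)$ is a class in $\CH^{\dim X+a-b}(X\times Y)$, so that $\fh(\bP^1)=\bZ\oplus\bZ(1)$. Cohomology is $\ell$-adic.

We use Kimura's nilpotence theorem \cite[Proposition~7.5]{Ki} in the following form. On a sum of twists of the motives $\fh(S_i)$, a homologically trivial endomorphism is nilpotent after tensoring with $\bQ$.

\subsection{Tautological correspondences}
From now on $V$ and $V'$ denote products of symmetric powers of $C$. Let $Y$ be a product of symmetric powers and of spaces $M_i$ for our two choices of $\Lambda$. We define three rings.
\begin{itemize}
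\item $K(Y)\subseteq K_0(C\times Y)$ is generated by $\cO(o)$, $\omega_C$, the bundles $\cO(\cD)$ and $\cF_i$ of the factors, and the duals of all these.
\item $A(Y)\subseteq\CH^*(Y)$ is generated by the Chern classes of $R\pi_*\kappa$ for $\kappa\in K(Y)$.
\item $\Taut(Y)$ is spanned by the pushforwards to $Y$ of $A(Y\times V')$, for all $V'$.
\end{itemize}
The last is a ring, because the product of pushforwards from $Y\times V'$ and $Y\times V''$ is a pushforward from $Y\times V'\times V''$. Tautological classes are stable under pullback along projections, and under pushforward along factors $S_i$.

The restriction of $\kappa$ to $o\times Y$ is $R\pi_*(\kappa-\kappa(-o))$, so its Chern classes lie in $A(Y)$. The locus $D=D'+D''+ro$ in a product of three symmetric powers of matching degrees has as its class the top Chern class of $\pi_*(\cO(\cD'+\cD''+ro)|_\cD)$. In particular diagonals are tautological.

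By Grothendieck--Riemann--Roch, the cohomology class of an element of $\Taut(V)$ is invariant under $\Sp(H^1(C))$. The following result is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:finite}
The abelian group $\Taut(V)$ is finitely generated.
\end{proposition}

Let $\cT$ be the idempotent completion of the category whose objects are finite sums of twists of the $\fh(S_i)$, and whose morphisms are the tautological correspondences. Its endomorphism rings are finitely generated as abelian groups.

\begin{lemma}\label{lem:inverse}
Let $G$ be a tautological endomorphism of a finite sum of twists of the $\fh(S_i)$. If $G$ is an isomorphism of Chow motives, then $G^{-1}$ is tautological.
\end{lemma}

\begin{proof}
The characteristic polynomial $\chi$ of $G^{-1}$ on cohomology is monic with integer coefficients. By Kimura's theorem some power of $\chi(G^{-1})$ is torsion. Multiplying by a power of $G$ gives a torsion element $1+Ga$ with $a\in\bZ[G]$.

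The torsion subgroup of $\bZ[G]$ is finite by Proposition~\ref{prop:finite}, so $G$ acts bijectively on it. Hence $1+Ga=Ga'$ for some $a'\in\bZ[G]$, and $G^{-1}=a'-a$.
\end{proof}

For integral decompositions of the next kind see Moonen--Polishchuk \cite{MP}. We include a proof, using Dold's splitting argument, because we need the decomposition inside $\cT$.

\begin{lemma}\label{lem:lambda}
There are objects $\lambda^k$ of $\cT$ with cohomology $\bigwedge^kH^1(C)$ such that $\fh(S_n)\cong\bigoplus_{k+j\leq n}\lambda^k(j)$ in $\cT$, where $k,j\geq0$.
\end{lemma}

\begin{proof}
Let $t\colon\fh(S_{n-1})(1)\to\fh(S_n)$ be pushforward along $D\mapsto D+o$. Let $\partial_m\colon\fh(S_n)\to\fh(S_{n-m})(m)$ be pullback to $S_m\times S_{n-m}$ followed by projection. These maps are tautological.

The preimage of $S_{n-1}$ in $S_m\times S_{n-m}$ is the sum of the two divisors where one of the summands contains $o$. Hence $\partial_mt=t\partial_m+\partial_{m-1}$, and $\sum_{m\geq1}(-t)^{m-1}\partial_m$ is a retraction of $t$. Thus $\fh(S_n)\cong Q_n\oplus\fh(S_{n-1})(1)$, where $Q_n$ is the cokernel of $t$.

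The transpose $t'\colon\fh(S_n)\to\fh(S_{n-1})$ is split surjective. Both $t't$ and $tt'$ are multiplication by the divisor $\{o\in D\}$. So $t'$ induces a split surjection $Q_n\to Q_{n-1}$. Define $\lambda^n$ to be its kernel, and $\lambda^0=\bZ$. This gives the decomposition. The cohomology of $\lambda^k$, as a representation of $\Sp(H^1(C))$, follows by induction from $H^*(S_n)=\Sym^nH^*(C)$.
\end{proof}

\subsection{Wall-crossing}
Let $q_+\colon\widetilde M_i\to M_i$ and $q_-\colon\widetilde M_i\to M_{i-1}$ be the blowups, and put $\Psi_i=q_{+*}q_-^*$. Let $\jmath\colon P_i^+\to M_i$ be the inclusion. We use the same letters after taking a product with $V$.

\begin{lemma}\label{lem:wall}
Let $\alpha\in A(M_i\times V)$ and $\alpha'\in A(M_{i-1}\times V)$ be given by the same expression in $\cF_i$ and $\cF_{i-1}$ respectively. Then
\[\alpha-\Psi_i\alpha'\in\jmath_*\bigl(A(S_i\times V)[\xi_+]\bigr).\]
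\end{lemma}

\begin{proof}
Let $\cF_+$ and $\cF_-$ be the pullbacks of $\cF_i$ and $\cF_{i-1}$ to $C\times\widetilde M_i$. Away from $E$ there is an isomorphism $u\colon\cF_-\to\cF_+$ preserving the sections. Let $F_\pm$ be the bundles at a point of $E$ lying over $D\in S_i$.

Suppose $u$ has a pole along $E$. At a general point of $E$ its leading term is a nonzero map $F_-\to F_+$ killing $\varphi$. The section of $F_-$ has fewer than $i$ zeros, so this map factors through a line bundle of degree greater than $d-i$. This is impossible, as $F_+$ is an extension of line bundles of degrees $i$ and $d-i$. So $u$ is regular.

At a point of $E$ the map $u$ is not an isomorphism, since the two pairs differ. Its determinant is constant along $C$, hence zero, so its image lies in $\cO(D)\subset F_+$. It kills $\Lambda(-D)$ because $d-i>i$. As it preserves $\varphi$, it is the composition $F_-\twoheadrightarrow\cO(D)\hookrightarrow F_+$. Therefore the cokernel of $u$ is a line bundle on a thickening of $C\times E$, and restricts to $\Lambda(-\cD)\otimes\cO(-\xi_+)$ on $C\times E$.

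Let $\varepsilon$ be the inclusion of $E$, whose normal bundle is $\cO(-\xi_+-\xi_-)$. Let $K'\subseteq K_0(C\times E\times V)$ be the ring generated by $K(S_i\times V)$, $\cO(\pm\xi_+)$ and $\cO(\pm\xi_-)$. We have shown that $[\cF_+]-[\cF_-]\in\varepsilon_*K'$, and the same follows for the duals. The restriction of $\cF_+$ to $E$ lies in $K'$ by Theorem~\ref{thm:thaddeus}, hence so does that of $\cF_-$. By the projection formula, the two versions of any element of $K(M_i\times V)$ differ by an element of $\varepsilon_*K'$.

We now apply $R\pi_*$ and Riemann--Roch without denominators \cite[Theorem~15.3]{Fu}. This says that $c(\varepsilon_*\theta)-1$ is $\varepsilon_*$ of an integral polynomial in the Chern classes of $\theta$ and of the normal bundle. It gives
\[q_+^*\alpha-q_-^*\alpha'\in\varepsilon_*\bigl(A(S_i\times V)[\xi_+,\xi_-]\bigr).\]
Finally apply $q_{+*}$. Powers of $\xi_-$ push forward to Segre classes of $\cW_i^-$, which lie in $A(S_i)$.
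\end{proof}

Put $X^\pm=\bigoplus_{(i,j)\in I^\pm}\fh(S_i)(j)$.

\begin{proposition}\label{prop:pairs}
\leavevmode
\begin{enumerate}
\item Pushforward maps $\Taut(M_i\times V)$ to $\Taut(V)$.
\item There are isomorphisms $\Phi^\pm\colon X^\pm\to\fh(M^\pm)$ whose components are tautological.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) It suffices to treat $\alpha\in A(M_i\times V)$, for all $V$. Elements of $A(S_i\times V)[\xi_+]$ push forward to $\Taut(V)$, because the Segre classes of $\cW_i^+$ lie in $A(S_i)$. This covers $M_0=P_0^+$. The classes $\Psi_i\alpha'$ and $\alpha'$ have the same pushforward to $V$, so Lemma~\ref{lem:wall} gives the inductive step.

(2) A pair in $M_i$ has at most $i$ zeros. Hence the zero scheme in $S_i\times M_i$ of the section of $\pi_*(\cF_i|_\cD)$ induced by $\varphi$ represents the non-split extensions of Theorem~\ref{thm:thaddeus}(1). It is therefore $P_i^+$. It has the expected codimension $2i$, so its class is $c_{2i}(\pi_*(\cF_i|_\cD))$. Moreover $\xi_+$ is the restriction of $-c_1(\cF_i|_o)$. It follows that
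\[\jmath_*\bigl(A(S_i\times V)[\xi_+]\bigr)\subseteq\Taut(M_i\times V).\]
By Lemma~\ref{lem:wall}, $\Psi_i$ then maps $\Taut(M_{i-1}\times V)$ into $\Taut(M_i\times V)$.

Since $\operatorname{rk}\cW_i^+\geq\operatorname{rk}\cW_i^-$, Jiang's formula for standard flips \cite[Theorem~3.4, Corollary~3.8]{Ji} gives an isomorphism
\[\fh(M_{i-1})\oplus\bigoplus_{a=0}^{d+g-2-3i}\fh(S_i)(i+a)\longrightarrow\fh(M_i).\]
Its components are $\Psi_i$ and the maps $z\mapsto\jmath_*(\xi_+^az)$. Define $\Phi^\pm$ by composing these isomorphisms, starting from the projective space $M_0$. Each component is obtained from $\jmath_*(\xi_+^a\Delta_{S_i})$ by applying operators $\Psi$, so it is tautological.
\end{proof}

\subsection{Serre duality}
The next statement is a version of Jiang's projectivization formula \cite[Theorem~4.1]{Ji}. We prove it by pulling back from the universal situation, which avoids any hypothesis on the dimensions of Brill--Noether loci.

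\begin{proposition}\label{prop:serre}
There is a morphism $\Theta\colon\fh(M^-)(1)\to\fh(M^+)$ with $\Theta^t\Theta=-1$ and with cokernel $\fh(N)$. For $\alpha\in\Taut(M^-\times M^+\times V)$, the pushforward of $\Theta\cdot\alpha$ to $V$ is tautological.
\end{proposition}

\begin{proof}
Since $\chi=1$, we can normalize the universal bundle $\cE$ on $C\times N$ so that $\det R\pi_*\cE$ is trivial. Represent $R\pi_*\cE$ by a map $\sigma\colon\cA\to\cB$ of bundles of ranks $b+1$ and $b\geq1$. Then $M^+\subset\bP(\cA)$ and $M^-\subset\bP(\cB^\vee)$ are the schemes of lines killed by $\sigma$ and by its transpose. Let $\zeta_\pm$ be the hyperplane classes. The universal bundles are $\cF^+=\cE(\zeta_+)$ and $\cF^-=\cE^\vee\otimes\omega_C(\zeta_-)$.

Let $U$ be the total space of $\mathcal{H}om(\cA,\cB)$, of dimension $\nu$. Define $Y^\pm\to U$ in the same way, using the universal map. The varieties $Y^+$, $Y^-$ and $Y^0=Y^-\times_UY^+$ are vector bundles over $\bP(\cA)$, $\bP(\cB^\vee)$ and $\bP(\cB^\vee)\times_N\bP(\cA)$. Their dimensions are $\nu$, $\nu-2$ and $\nu-1$.

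Write $\mu\colon Y^+\to U$ and $\Theta=[Y^0]$. We claim that, as relative correspondences over $U$,
\begin{equation}\label{eq:blowup}
\mu_*\mu^*=1,\qquad\mu_*\Theta=0,\qquad\Theta^t\Theta=-1,\qquad\mu^*\mu_*-\Theta\Theta^t=1.
\end{equation}
The first holds because $\mu$ is birational, and the second because $\dim Y^-<\dim Y^0$. The other two are identities in $\CH_{\nu-2}(Y^-\times_UY^-)$ and $\CH_\nu(Y^+\times_UY^+)$.

The locus where the cokernel has dimension $r$ has codimension $r(r+1)$, and the fibers of $Y^-$ and $Y^+$ over it are $\bP^{r-1}$ and $\bP^r$. For $r\geq2$ its preimages in the two fiber products have dimensions at most $\nu-4$ and $\nu-2$. So we may discard these loci. Over the rest, $Y^+$ is the blowup of $U$ along $Y^-$, which has codimension two, and $Y^0$ is the exceptional divisor. There the identities are the usual blowup formulas.

The preimages of $Y^\pm$ under the section $\sigma\colon N\to U$ are the varieties $M^\pm$, which are smooth of the expected dimensions. Hence the refined Gysin map $\sigma^!$ preserves identity correspondences and commutes with composition \cite[Theorems~6.2, 6.4 and~6.5]{Fu}. Applying it to \eqref{eq:blowup} proves the first assertion, with $\Theta=\sigma^![Y^0]$.

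For the second, we may assume $\alpha\in A(M^-\times M^+\times V)$. Put $\cB'=\ker(\cB\to\cO(\zeta_-))$. Then $Y^0\subset Y^-\times_N\bP(\cA)$ is the zero scheme of a regular section of $\cB'(\zeta_+)$. So the image of $\Theta$ in $M^-\times_N\bP(\cA)$ is $c_{b-1}(\cB'(\zeta_+))$.

Our normalization gives $\zeta_-=-c_1(R\pi_*\cF^-)\in A(M^-)$. By the formulas for $\cF^\pm$, the restriction of $\alpha$ to $(M^-\times_NM^+)\times V$ is a polynomial in $\zeta_+$ with coefficients in $A(M^-\times V)$. The pushforward of $\zeta_+^m\,c_{b-1}(\cB'(\zeta_+))$ to $M^-$ is
\[c_{m-1}(\cB'-\cA)=c_{m-1}(-R\pi_*\cE-\cO(\zeta_-))\in A(M^-).\]
We conclude by Proposition~\ref{prop:pairs}(1).
\end{proof}

\subsection{Proof of the decomposition}
The remaining step adapts Bass's stable range argument for cancelling modules.

\begin{lemma}\label{lem:cancel}
Let $P=\lambda^k(j)$. Any split monomorphism $P\to P\oplus P\oplus Y$ in $\cT$ has cokernel isomorphic to $P\oplus Y$.
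\end{lemma}

\begin{proof}
We first show that $\Omega=\End_\cT(P)$ has the following property.
\begin{enumerate}
\item[$(*)$] If $b_1a_1+b_2a_2+z=1$, then for some $y_1,y_2$ the vector $(a_1+y_1z,\,a_2+y_2z)$ is the first column of a matrix in $\mathrm{GL}_2(\Omega)$.
\end{enumerate}
This property passes to finite products of rings and lifts modulo nilpotent ideals. It holds for semisimple rings, which have stable rank one. It also holds for commutative rings finite over $\bZ$. Indeed, these have stable rank at most two \cite[Theorem~11.1]{Ba}, and a unimodular pair over a commutative ring can be completed to an invertible matrix.

By Proposition~\ref{prop:finite} the ring $\Omega$ is finite over $\bZ$. Let $\overline\Omega$ be its quotient by the largest nilpotent ideal. The torsion ideal of the semiprime ring $\overline\Omega$ is finite, so it is a semisimple direct factor. The complementary factor $\Omega'$ is torsion-free, and $\Omega'\otimes\bQ$ is semisimple.

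The representation $\bigwedge^kH^1(C)$ of the symplectic group is multiplicity-free, so commutators in $\Omega$ are homologically trivial. By Kimura's theorem they generate a nil ideal of $\Omega\otimes\bQ$, which maps to zero in $\Omega'\otimes\bQ$. Thus $\Omega'$ is commutative, and $(*)$ follows.

Now let $(a_1,a_2,u)$ be the monomorphism and $(b_1,b_2,v)$ a retraction. Apply $(*)$ with $z=vu$. Automorphisms of the target take the monomorphism first to $(a_1+y_1z,a_2+y_2z,u)$, then to $(1,0,u)$, and finally to $(1,0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motive}]
Put $R=\bigoplus_I\fh(S_i)(j)$ and $Z=\bigoplus_J\fh(S_i)(j)$. Then $X^+=R\oplus Z$ and $X^-(1)=Z$.

The involution $(i,j)\mapsto(i,\dim M^\pm-i-j)$ preserves $I^\pm$. So the transpose of $\Phi^\pm$ is an isomorphism $\fh(M^\pm)\to X^\pm$. By Propositions~\ref{prop:pairs} and~\ref{prop:serre}, the morphisms
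\[G^\pm=(\Phi^\pm)^t\Phi^\pm\colon X^\pm\to X^\pm,\qquad f=(\Phi^+)^t\,\Theta\,\Phi^-\colon Z\to R\oplus Z\]
are tautological. The cokernel of $f$ is $\fh(N)$. The morphism $-(G^-)^{-1}f^t(G^+)^{-1}$ is a retraction of $f$, and it is tautological by Lemma~\ref{lem:inverse}. Hence $f$ is a split monomorphism in $\cT$.

By Lemma~\ref{lem:lambda}, $Z$ is a sum of objects $\lambda^k(j)$ with $k\leq g-2$ and $k<j<3g-3-2k$. Each of these is also a summand of $R$ in $\cT$:
\begin{itemize}
\item for $k\leq j\leq g-1$ it occurs in $\fh(S_j)(j)$;
\item for $g-1\leq j\leq2g-2-k$ it occurs in $\fh(S_{g-1})(g-1)$;
\item for $2g-1-k\leq j\leq3g-3-2k$ it occurs in $\fh(S_i)(3g-3-2i)$, where $i=3g-3-k-j$.
\end{itemize}
Write $Z=Z'\oplus P$ with $P$ one of these summands. By Lemma~\ref{lem:cancel} the cokernel of $f|_P$ is isomorphic to $R\oplus Z'$. So $f$ induces a split monomorphism $Z'\to R\oplus Z'$ in $\cT$, with the same cokernel as $f$. Induction on the number of summands of $Z$ gives $\fh(N)\cong R$.
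\end{proof}

\appendix
\section{Finiteness of tautological classes}\label{app}
We prove Proposition~\ref{prop:finite}. The idea is to pull back Chern classes from a space of curvilinear schemes, whose Chow groups have few generators.

\para{Configuration spaces}
Say that a variety $U$ has \emph{property (K)} if there are finitely many $z_r\in\CH_*(U)$ such that $\CH_*(U\times Y)=\sum_rz_r\times\CH_*(Y)$ for every variety $Y$. The property passes to open subsets, products and affine bundles. It holds for a variety with a finite stratification whose strata have it. The stratification in the next proof is Totaro's, see \cite[Lemma~4.4]{Go}.

\begin{lemma}\label{lem:config}
If $Y$ is paved by affine spaces, then the space $B_n(Y)$ of $n$ distinct unordered points of $Y$ has property (K).
\end{lemma}

\begin{proof}
By counting the points in each cell we reduce to $Y=\bA^e$. We use induction on $e$, the case $e=0$ being trivial. Stratify by the numbers $n_j$ of fibers of $\bA^e\to\bA^{e-1}$ which contain exactly $j$ of the points. The $j$ points in such a fiber are the roots of a monic polynomial of degree $j$. So the stratum is open in a vector bundle over an open subset of $\prod_jB_{n_j}(\bA^{e-1})$.
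\end{proof}

\para{Local models}
Embed $C$ in a product $P$ of projective spaces such that $\cO(o)$ and $\omega_C$ extend to $P$, and let $e=\dim P$. For a tuple $\mathbf k=(k_a)$ put $S_{\mathbf k}=\prod_aS_{k_a}$.

Given weights $m_a\geq2$, put $\ell=\sum m_ak_a$. Let $\mathcal H(\mathbf k,\mathbf m)$ parametrize curvilinear subschemes $Z\subset P$ of length $\ell$, together with subschemes $D_a\subseteq Z$ of lengths $k_a$ such that $Z=\sum m_aD_a$.

The last condition means the following. Locally on the base, choose an algebra generator $x$ of $\cO_Z$. Then $Z$ and $D_a$ are cut out in $\bA^1$ by monic polynomials $F$ and $F_a$, and we require $F=\prod F_a^{m_a}$. This does not depend on $x$: it says that the characteristic polynomial of every function on $Z$ factors in the corresponding way. For $n_a\leq m_a$, the ideal $\prod I_{D_a}^{n_a}$ defines a flat subscheme $\sum n_aD_a\subseteq Z$.

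The scheme $\mathcal H(\mathbf k,\mathbf m)$ is projective over the curvilinear Hilbert scheme of $P$. Adding the choice of $x$ gives a smooth cover of relative dimension $\ell$. This cover parametrizes polynomials $F_a$ with an embedding of $\{F=0\}$ in $P$, so it is smooth of dimension $\sum k_a+\ell e$. Hence $\mathcal H(\mathbf k,\mathbf m)$ is smooth of dimension $\sum k_a+\ell(e-1)$.

The closed subscheme where $Z\subset C$ is $S_{\mathbf k}$. Indeed, $x$ then lifts to an \'etale coordinate on $C$ near $Z$, in which $F$ and $F_a$ are equations of the divisors $Z$ and $D_a$. We obtain a regular embedding $\iota\colon S_{\mathbf k}\to\mathcal H(\mathbf k,\mathbf m)$ of codimension $\ell(e-1)$. We write $\mathcal H(\mathbf k)$ when all weights are $2$.

\begin{lemma}\label{lem:local}
We have $A(S_{\mathbf k})\subseteq\iota^*\CH^*(\mathcal H(\mathbf k))$.
\end{lemma}

\begin{proof}
The group $K(S_{\mathbf k})$ is spanned by line bundles $L(\sum n_a\cD_a)$ with $L\in\operatorname{Pic}P$. Such a class differs from $L$ by a signed sum of classes $L(\sum n_a'\cD_a)|_{\cD_b}$. The class $R\pi_*(L|_C)$ is constant.

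On $\mathcal H(\mathbf k)$ we have $D_a+D_b\subseteq Z$. So $I_{D_a}/I_{D_a}I_{D_b}$ is a line bundle on $D_b$, and it extends $\cO(-\cD_a)|_{\cD_b}$. Thus the direct images of the remaining classes extend to vector bundles on $\mathcal H(\mathbf k)$.
\end{proof}

\para{Separation of variables}
At each point of $Z$ the lengths of the $D_a$ form a nonzero vector $v=(v_a)$. The \emph{type} $\tau=(\tau_v)$ of a point of $\mathcal H(\mathbf k)$ records how many points of $Z$ have vector $v$. There are finitely many types, and $\sum_v\tau_vv=\mathbf k$.

Let $\mathcal H_\tau$ be the local model with degrees $\tau_v$ and weights $2\sum_av_a$, and denote its universal subschemes by $E_v$. There are morphisms
\[\mathcal H(\mathbf k)\xleftarrow{\ \nu_\tau\ }\mathcal H_\tau\xrightarrow{\ \rho_\tau\ }\prod_v\mathcal H(\tau_v).\]
The map $\nu_\tau$ is proper: it keeps $Z$ and sets $D_a=\sum_vv_aE_v$. The map $\rho_\tau$ records the pairs $E_v\subset2E_v$.

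\begin{lemma}\label{lem:separate}
The group $\CH^*(\mathcal H(\mathbf k))$ is spanned by finitely many classes of the form $\nu_{\tau*}\rho_\tau^*(\boxtimes_vz_v)$, with $z_v\in\CH^*(\mathcal H(\tau_v))$.
\end{lemma}

\begin{proof}
Let $U_\tau\subseteq\mathcal H_\tau$ be the open set where the $E_v$ are reduced and pairwise disjoint. It maps bijectively onto the stratum of type $\tau$, and its complement maps to strata where $Z$ has fewer points. In characteristic zero, a subvariety of this stratum is the birational image of a subvariety of $U_\tau$. By induction on the number of points of $Z$, it suffices to show that finitely many classes $\rho_\tau^*(\boxtimes z_v)$ restrict to generators of $\CH^*(U_\tau)$.

Extending a punctual curvilinear scheme from length $j\geq2$ to length $j+1$ is a torsor under $\Hom(T^{\otimes j},T_P/T)$, where $T$ is its tangent line. Hence $\rho_\tau$ makes $U_\tau$ an iterated affine bundle over an open subset of $\prod_vU(\tau_v)$. Here $U(n)\subseteq\mathcal H(n)$ is the open set where the divisor is reduced.

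The variety $U(n)$ is open in $B_n(\bP(T_P))$, and $\bP(T_P)$ is paved by affine spaces. So $U(n)$ has property (K) by Lemma~\ref{lem:config}. This gives the required generators.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
By Lemma~\ref{lem:separate} the group $G_n=\iota^*\CH^*(\mathcal H(n))\subseteq\CH^*(S_n)$ is finitely generated.

The preimage of $S_{\mathbf k}$ under $\nu_\tau$ is $\prod_vS_{\tau_v}$, since both are defined by $Z\subset C$. The two embeddings have the same codimension $\ell(e-1)$. So $\iota^*$ commutes with $\nu_{\tau*}$, by \cite[Theorem~6.2]{Fu}. By Lemmas~\ref{lem:local} and~\ref{lem:separate}, $A(S_{\mathbf k})$ is therefore contained in the span of the pushforwards of classes $\boxtimes_vz_v$, with $z_v\in G_{\tau_v}$, along the maps
\[\prod_vS_{\tau_v}\to S_{\mathbf k},\qquad(E_v)\mapsto\Bigl(\sum_vv_aE_v\Bigr)_a.\]

Apply this to $V\times V'$, where $V=S_{\mathbf n}$, and push forward to $V$. A factor $S_{\tau_v}$ for which $v$ has no component along $V$ is contracted, and contributes the integer $\deg z_v$. What remains is a pushforward along a map
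\[\prod_rS_{n_r'}\to V,\qquad(E_r)\mapsto\sum_rw_rE_r,\]
where $n_r'\geq1$ and the $w_r$ are nonzero vectors of nonnegative integers with $\sum_rn_r'w_r=\mathbf n$.

There are finitely many such maps, and they do not depend on $V'$. So $\Taut(V)$ lies in the sum of the images of finitely many groups $\bigotimes_rG_{n_r'}$, each of which is finitely generated.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} H. Bass, \emph{K-theory and stable algebra}, Publ. Math. IH\'ES 22 (1964).
\bibitem{BGM} P. Belmans, S. Galkin, S. Mukhopadhyay, \emph{Decompositions of moduli spaces of vector bundles and graph potentials}, arXiv:2009.05568.
\bibitem{BGM2} P. Belmans, S. Galkin, S. Mukhopadhyay, \emph{Graph potentials and topological quantum field theories}, arXiv:2205.07244.
\bibitem{Bo} L. Borisov, \emph{The class of the affine line is a zero divisor in the Grothendieck ring}, J. Algebraic Geom. 27 (2018).
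\bibitem{FHP} L. Fu, V. Hoskins, S. Pepin Lehalleur, \emph{Motives of moduli spaces of bundles on curves via variation of stability and flips}, arXiv:2011.14872.
\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{GL} T. G\'omez, K.-S. Lee, \emph{Motivic decompositions of moduli spaces of vector bundles on curves}, arXiv:2007.06067.
\bibitem{Go} L. G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. 8 (2001).
\bibitem{Ji} Q. Jiang, \emph{On the Chow theory of projectivizations}, arXiv:1910.06730.
\bibitem{Ki} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).
\bibitem{KO} M. Kontsevich, A. Odesskii, \emph{Multiplication kernels}, arXiv:2105.04238.
\bibitem{KT} N. Koseki, Y. Toda, \emph{Derived categories of Thaddeus pair moduli spaces via d-critical flips}, arXiv:1904.04949.
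\bibitem{Lee} K.-S. Lee, \emph{Remarks on motives of moduli spaces of rank 2 vector bundles on curves}, arXiv:1806.11101.
\bibitem{Ma} E. Mayanskiy, \emph{Chow groups of moduli spaces of rank 2 vector bundles on curves with determinant of odd degree}, arXiv:1111.2986.
\bibitem{MP} B. Moonen, A. Polishchuk, \emph{Algebraic cycles on the relative symmetric powers and on the relative Jacobian of a family of curves. II}, arXiv:0805.3621.
\bibitem{Sh} T. Shioda, \emph{Some remarks on abelian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA 24 (1977).
\bibitem{Te} J. Tevelev, \emph{Braid and phantom}, arXiv:2304.01825.
\bibitem{TT} J. Tevelev, S. Torres, \emph{The BGMN conjecture via stable pairs}, arXiv:2108.11951.
\bibitem{Th} M. Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994).
\bibitem{XY} K. Xu, S.-T. Yau, \emph{Semiorthogonal decomposition of $D^b(\mathrm{Bun}_2^L)$}, arXiv:2108.13353.
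\end{thebibliography}

\end{document}
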